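# The Communication Cost of Sparse Matrix Multiplication: A Tight Semiring Bound and Strassen-Type Savings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gupta et al. left open how many communication rounds $n$ computers need to multiply matrices with $d$ entries per row and column, when the sparsity pattern is known. The best previous bounds were $O(d^{1.867})$ over semirings and $O(d^{1.832})$ over fields. We settle the semiring problem: the answer is $\Theta(d^{3/2})$. We then show that subtraction beats this bound over a wide range of parameters. In particular, the dense communication bound $n^2/P^{2/\omega}$ of parallel fast multiplication extends to sparse patterns, with $n^2$ replaced by $nd$, provided the number $P$ of computers is not too large.

## 1. The problem and previous results

Let $I,J,K$ be disjoint copies of $[n]$, and let $d\le n$. We are given patterns
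$$E_A\subseteq I\times J,\qquad E_B\subseteq J\times K,\qquad E_C\subseteq I\times K,$$
each with at most $d$ positions in every row and column. The matrices $A$ and $B$ vanish outside $E_A$ and $E_B$. We must compute
$$C_{ik}=\sum_j A_{ij}B_{jk}\qquad\text{for all }(i,k)\in E_C .$$
The patterns form a tripartite graph whose *triangles* are the terms of these sums.

We use the *supported low-bandwidth model* [2]. There are $n$ computers, and computer $i$ owns row $i$ of $A$, $B$ and $C$. In one round, each computer can send one scalar and receive one scalar. The patterns are known in advance, but the values are not. Local computation is free.

The best results I know are below. I quote the literature from memory and could not run a search.

- The trivial algorithm takes $O(d^2)$ rounds.
- Sparse congested-clique methods give $O(dn^{1/3})$ rounds [5; see also 2].
- Dense multiplication over a field takes $O(n^{2-2/\omega+\varepsilon})$ rounds [4]. This is $O(n^{1.157})$, since $\omega<2.372$ [6].
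- Gupta, Hirvonen, Korhonen, Studený and Suomela [2] gave the first subquadratic bounds independent of $n$: $O(d^{1.927})$ over semirings and $O(d^{1.907})$ over fields.
- Gupta, Korhonen, Studený, Suomela and Vahidi [3] improved these to $O(d^{1.867})$ and $O(d^{1.832})$.

The correct exponent remained open. The known barrier came from the dense case $d=n$, where the semiring exponent is $4/3$.

## 2. New results

A *semiring algorithm* is a schedule, depending only on the patterns, of messages and local operations $+,\times$. It starts from the inputs and the constants $0,1$, and it must be correct over every commutative semiring.

**Theorem 1.** For all $n$ and $d$, there is a semiring algorithm that takes $O(d^{3/2})$ rounds.

**Theorem 2.** Let $d$ be sufficiently large.

(a) For every $n\ge d$, there are patterns on which every semiring algorithm takes
$$\Omega\big(\min\{dn^{1/3},\ d^{3/2}/\log^{1/4}d\}\big)\ \text{rounds}.$$

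(b) For every $n\ge n_0(d)$, there are patterns on which every semiring algorithm takes $\Omega(d^{3/2})$ rounds.

Thus the semiring complexity as a function of $d$ is $\Theta(d^{3/2})$. For each pair $(n,d)$, it is $\min\{dn^{1/3},d^{3/2}\}$ up to a factor $O(\log^{1/4}d)$.

**Theorem 3.** Fix a bilinear algorithm over a commutative ring that multiplies $b\times b$ matrices with $r$ products, and let $w=\log_b r\in[2,3]$. Put $m=nd$. Suppose there are $P\le n$ computers, each owning $O(m/P)$ inputs and outputs. For any patterns and any coefficients $t_{ijk}$ known in advance, the sums
$$\sum_j t_{ijk}A_{ij}B_{jk},\qquad (i,k)\in E_C,$$
can be computed deterministically in
$$n^{o(1)}\left(\frac{m}{P^{2/w}}+\Big(\frac{m^3}{P^2}\Big)^{1/(6-w)}\right)\ \text{rounds}.$$
The first term dominates when $P\le m^{w/4}$.

Taking $P=n$, $t_{ijk}=1$ and $w<2.372$ gives the last three rows of the following table. Any better bound on $\omega$ can be substituted.

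| Setting | Previous bound | This paper |
|---|---|---|
| Semirings, worst case over $n$ | $O(d^{1.867})$ | $\Theta(d^{3/2})$ |
| Fields, all $n$ | $O(d^{1.832})$ | $O(d^{3/2})$ |
| Fields, $n=d^2$ | $O(d^{5/3})$ | $O(d^{1.379})$ |
| Fields, $n=d^{3/2}$ | $O(d^{3/2})$ | $O(d^{1.241})$ |
| Fields, $d\ge n^{0.687}$ | $O(\min\{dn^{1/3},n^{1.157}\})$ | $O(dn^{0.157})$ |

**The idea taken from the source.** The CAPS algorithm of Ballard, Demmel, Holtz, Lipshitz and Schwartz [1] rests on the *breadth-first (BFS) step*. This step spends extra memory to create independent subproblems, which go to disjoint sets of processors. McColl and Tiskin [7] used a related scheme earlier. Both papers treat dense matrices.

Theorem 1 applies a classical BFS step to carefully chosen parts of a sparse product. Theorem 3 uses the fact that BFS steps need only bilinearity, so the leaves of the recursion can evaluate *any* bilinear map. We put the whole sparsity pattern into that map.

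**Two standard tools.**

*Routing.* Suppose a set of messages is known in advance, and each computer sends and receives at most $L$ of them. They can be delivered in $L$ rounds, by König's edge-colouring theorem for bipartite multigraphs.

*Tail bound.* Let $X$ be a sum of independent variables in $[0,a]$, with mean $\mu$. Since $\mathbb E e^{X/a}\le e^{(e-1)\mu/a}$,
$$\Pr[X\ge 2\mu+ay]\le e^{-y}.\tag{1}$$

## 3. Proof of Theorem 1

Increase $d$ by a factor of at most 4 so that $d=s^2$ for an integer $s$. This section does not use $d\le n$.

A *job* is a set of triangles. Its *size* is the number of distinct entries of $A$, $B$ and $C$ that it touches.

**Lemma 4.** The triangles can be partitioned into at most $2n$ jobs, each of size at most $5s^3$.

*Proof.* Initially all positions of $E_C$ are unmarked. Say that $j\in J$ *sees* $(i,k)$ if $(i,j,k)$ is a triangle. While some $j_0$ sees at least $s^3$ unmarked positions, choose exactly $s^3$ of them, call this set a *cluster*, and mark them. At most $nd/s^3=n/s$ clusters arise.

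Fix a cluster. It lies in $I_0\times K_0$, where $I_0$ and $K_0$ are the neighbourhoods of $j_0$. Hence $|I_0|,|K_0|\le s^2$.

Give each $j\in J$ a weight equal to its number of neighbours in $I_0\cup K_0$. Each weight is at most $2s^2$, and the total weight is at most $2s^4$. Partition $J$ into $s$ classes by repeatedly adding an index to the lightest class. Every class then has weight at most $2s^3+2s^2$.

Now take an $s$-way BFS step on the summation index. For each class, form the job consisting of all triangles whose output is in the cluster and whose middle index is in that class. Its size is at most
$$s^3+2s^3+2s^2\le5s^3.$$
Over all clusters this gives at most $n$ jobs. They partition the triangles with marked outputs.

Finally, for each $j$, form one job from the triangles through $j$ with unmarked outputs. It touches at most $2s^2$ inputs and, by the stopping rule, fewer than $s^3$ outputs. ∎

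Assign at most two jobs to each computer. It remains to move the data without overloading its owners.

Every entry lies in at most $s^2$ triangles, and hence in at most $s^2$ jobs. Split the jobs touching an entry into at most $s$ *bundles*, each of size $s$ except possibly one smaller bundle. The total number of bundles is at most
$$3ns^2+\frac{2n\cdot5s^3}{s}=13ns^2.$$
Make each computer the *relay* for at most $13s^2$ bundles. The algorithm has four steps.

1. The owner of each input entry sends it to the relays of its bundles.
2. Each relay forwards the entry to the jobs in the bundle.
3. Each job computes one partial sum for every output it touches, and sends it to the corresponding relay.
4. Each relay adds the partial sums in a bundle and sends the result to the output's owner, who adds these results.

In every step, each computer sends and receives $O(s^3)$ scalars. Routing gives $O(d^{3/2})$ rounds. ∎

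## 4. Proof of Theorem 2

We follow the counting method of Hong and Kung and of Irony, Toledo and Tiskin [8].

**Lemma 5.** If a semiring algorithm takes $R$ rounds, then the triangles are covered by $n$ subgraphs, each with at most $3d+2R$ edges.

*Proof.* Run the algorithm over the polynomial semiring $\mathbb N[A,B]$. Discard zero values, and then discard values that do not feed into an output.

For each remaining value $v$, some output has the form $C_{ik}=vu+u'$, where $u\ne0$ and $u,u'$ have nonnegative coefficients. Choose a monomial of $u$. Its product with $v$ is a subsum of $C_{ik}$, and each variable occurs in at most one monomial of $C_{ik}$. According as the chosen monomial has degree 2, 1 or 0, the value $v$ is the constant 1, a single variable, or a subsum of $C_{ik}$. A nonempty subsum belongs to only one output.

Trace a monomial $A_{ij}B_{jk}$ backwards from $C_{ik}$, through messages, additions and multiplications by 1. The trace ends at a multiplication of $A_{ij}$ by $B_{jk}$. Charge the triangle to the computer that performs this multiplication.

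That computer owns or has received each of the two variables. It also either owns $C_{ik}$ or has sent a subsum of it. It owns at most $3d$ entries, receives at most $R$ values, and sends at most $R$ values. So its triangles use at most $3d+2R$ edges. ∎

### Part (a)

Put
$$\nu=\min\{n,\lfloor d^{3/2}/\log^{3/4}d\rfloor\},\qquad p=\frac d{2\nu},\qquad\lambda=3\ln(3\nu)=O(\log d).$$
Let $G$ be a random tripartite graph with $\nu$ vertices per part and edge probability $p$. The following hold with probability tending to 1 as $d\to\infty$.

1. Every vertex has at most $d$ neighbours in each other part, by Chernoff's bound.
2. There are at least $d^3/16$ triangles. The mean is $\mu=d^3/8$ and the variance is at most $\mu+3\nu^4p^5=o(\mu^2)$, so Chebyshev's inequality applies.
3. Every set of $z$ vertices spans at most $pz^2+\lambda z$ edges. By (1), the failure probability is at most $\sum_{z\ge1}(3\nu)^ze^{-\lambda z}=o(1)$.

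Fix such a $G$. We claim that every subgraph $H$ with $E\ge 1$ edges has at most
$$2(pE)^{3/2}+3\lambda E\tag{2}$$
triangles.

Let $\kappa$ be the degeneracy of $H$. Some subgraph of $H$, on $z$ vertices say, has minimum degree $\kappa$. Hence
$$\kappa z/2\le\min\{E,\ pz^2+\lambda z\}.$$
This gives $\kappa\le4pE/\kappa+2\lambda$, and so $\kappa\le2\sqrt{pE}+2\lambda$.

Order the vertices of $H$ so that each vertex $v$ has $\delta_v\le\kappa$ later neighbours. Count each triangle at its first vertex, and apply property 3 to that vertex's later neighbours. The number of triangles is at most
$$\sum_v(p\delta_v^2+\lambda\delta_v)\le(p\kappa+\lambda)E,$$
which proves (2).

For the patterns, take $\lfloor n/\nu\rfloor$ disjoint copies of $G$ and pad with isolated vertices. Bound (2) still holds, because it is superadditive in $E$. There are at least $nd^3/(32\nu)$ triangles. By Lemma 5, $E=3d+2R$ satisfies
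$$2(pE)^{3/2}+3\lambda E\ge \frac{d^3}{32\nu}.$$
Therefore
$$E=\Omega\Big(\min\Big\{d\nu^{1/3},\frac{d^3}{\nu\log d}\Big\}\Big)=\Omega(d\nu^{1/3}),$$
where the last step uses $\nu^{4/3}\le d^2/\log d$. Since $\nu\ge d$, the term $3d$ is negligible, and $R=\Omega(d\nu^{1/3})$. ∎

### Part (b)

Choose a prime $q=\Theta(\sqrt d)$ with $q^2+q+1\le d$. We use two standard facts [9].

- The Bruhat–Tits building of $\mathrm{SL}_3(\mathbb Q_q)$ is a contractible, two-dimensional, tripartite flag complex. Each vertex has $q^2+q+1$ neighbours in each other part, and each edge lies in $q+1$ triangles.
- It has finite tripartite quotients of arbitrarily large injectivity radius. This follows from the existence of cocompact lattices (Borel–Harder) and their residual finiteness (Mal'cev).

Take a quotient in which every connected subgraph with at most $q^3$ edges lifts isomorphically to the building. By regularity, its three parts have a common size $n_0$. It has at least $n_0q^3$ triangles.

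A contractible two-dimensional complex has no nonzero 2-cycles, so the boundaries of its triangles are linearly independent. Hence every finite subgraph of the building has at most as many triangles as edges. The same holds for subgraphs of the quotient with at most $q^3$ edges.

Take $\lfloor n/n_0\rfloor$ disjoint copies of the quotient. One of the subgraphs in Lemma 5 contains at least $q^3/2$ triangles, and so has at least $q^3/2$ edges. Thus $3d+2R\ge q^3/2$, which gives $R=\Omega(d^{3/2})$. ∎

## 5. Proof of Theorem 3

Applying a fast algorithm directly to sparse matrices fails because sums of sparse blocks become dense. Instead we pack each block into a short vector and run CAPS on those vectors.

The difficulty is that different blocks have different patterns, whereas CAPS needs one multiplication rule for all blocks. We solve this with a packing in which the addresses within the vectors identify the correct rule.

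### 5.1 CAPS with an arbitrary product at the leaves

Write $\mathcal R$ for the ring.

**Lemma 6.** Let $M=b^L$, and let $\Phi:\mathcal R^D\times\mathcal R^D\to\mathcal R^D$ be a bilinear map known to $r^L$ computers. Let $X,Y$ be $M\times M$ arrays of vectors in $\mathcal R^D$, with their scalars spread evenly over the computers. Then the array
$$Z_{uv}=\sum_h\Phi(X_{uh},Y_{hv})$$
can be computed, evenly spread, in $O((L+1)D)$ rounds.

*Proof.* The fixed algorithm forms $r$ linear combinations of the blocks of each input, multiplies them in pairs, and linearly combines the products. Its correctness is an identity among its coefficients. It therefore remains correct when multiplication is replaced by any bilinear map.

Take $L$ BFS steps. At level $\ell$ there are $r^\ell$ subproblems. Their left operands contain
$$r^\ell b^{2(L-\ell)}D\le r^LD$$
scalars in total, and the same count applies to their right operands and their results. Spread each level evenly, so that each computer holds $O(D)$ scalars. At level $L$, give each computer one whole subproblem, on which it evaluates $\Phi$ locally.

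Between adjacent levels, in either direction, each scalar depends on $O(1)$ scalars and is used by $O(1)$ scalars. Routing therefore costs $O(D)$ rounds per level. ∎

### 5.2 Labels

Let $M=b^L$ and $c\ge1$ be integers with $c^3M^w\le P$. We choose them in §5.4.

By Behrend's theorem [10], there is a nonempty set $Q$ of integers in $[0,M/2)$ with
$$|Q|\ge Me^{-O(\sqrt{\log M})}\ge Mn^{-o(1)}$$
in which $x+x'=2x''$ implies $x=x'=x''$. Both sides of this equation lie in $[0,M)$, so the implication also holds modulo $M$.

Give each index $v\in I\cup J\cup K$ a label
$$(g_v,h_v,x_v)\in[c]\times\mathbb Z_M\times Q .$$
There are $\Lambda=cM|Q|\le n$ labels. A *block* is the set of positions of one pattern with a given row label and a given column label.

**Lemma 7.** The labels can be chosen so that every block has at most $\sigma=O\big((m/\Lambda^2+1)\log^2n\big)$ positions.

*Proof.* Choose the labels independently and uniformly. Use (1) with $y=10\ln n$ throughout.

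Fix a pattern and expose its row labels first. With high probability, both of the following hold for every row label.

- Each column has at most $a=O(d/\Lambda+\log n)$ positions with that row label.
- There are $O(n/\Lambda+\log n)$ rows with that label, containing $O(m/\Lambda+d\log n)$ positions in total.

Now expose the column labels. Each block size is a sum of independent variables in $[0,a]$, with mean $O(m/\Lambda^2+(d/\Lambda)\log n)$. With high probability, it is
$$O\big(m/\Lambda^2+(d/\Lambda)\log n+\log^2n\big).$$
Since $d/\Lambda\le1+d^2/\Lambda^2\le1+m/\Lambda^2$, this is within the stated bound. A union bound over $O(n^2)$ events completes the proof. ∎

Fix such a labelling in advance. Within each block, give the positions distinct *slots* in $[\sigma]$. Define
$$v^-=h_v+x_v,\qquad v^+=h_v+2x_v\pmod M .$$

The next lemma is the Ruzsa–Szemerédi construction [11]. Coppersmith and Winograd [12] also use progression-free sets to remove unwanted products.

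**Lemma 8.** If $h_u=h_v$, $u^-=z^-$ and $v^+=z^+$, then $u,v,z$ have the same $h$-value and the same $x$-value.

*Proof.* Modulo $M$,
$$x_u-x_z=h_z-h_u=h_z-h_v=2x_v-2x_z .$$
Hence $x_u+x_z=2x_v$, so $x_u=x_v=x_z$. It follows that $h_z=h_u$. ∎

### 5.3 Packing

For each $(g,g',g'')\in[c]^3$, assign a separate group of $M^w=r^L$ computers to the subproblem on the indices with $g_i=g$, $g_j=g'$ and $g_k=g''$. Fix one group. In this subsection, all indices and triangles belong to its subproblem.

Give each position a *cell* in $\mathbb Z_M^2$ and an *address* in $\mathbb Z_M^2\times[\sigma]$:

| Position | Cell | Address |
|---|---|---|
| $(i,j)\in E_A$ | $(h_i,h_j)$ | $\alpha(i,j)=(i^+,j^-,\text{slot})$ |
| $(j,k)\in E_B$ | $(h_j,h_k)$ | $\beta(j,k)=(j^+,k^-,\text{slot})$ |
| $(i,k)\in E_C$ | $(h_i,h_k)$ | $\gamma(i,k)=(i^-,k^+,\text{slot})$ |

The maps $x\mapsto x$ and $x\mapsto2x$ are injective from $Q$ to $\mathbb Z_M$. So the cell and address determine both labels and the slot, and hence determine the position.

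Put $D=M^2\sigma$, and index the coordinates of $\mathcal R^D$ by addresses. Form arrays $X$ and $Y$ by storing each entry of $A$ and $B$, respectively, at its cell and address. Fill all other coordinates with zero. With $e_\gamma$ denoting a standard basis vector, define
$$\Phi(\xi,\eta)=\sum_{\text{triangles }(i,j,k)}t_{ijk}\;\xi[\alpha(i,j)]\;\eta[\beta(j,k)]\;e_{\gamma(i,k)} .$$
This is a single bilinear map, and it is known in advance. Let $Z$ be as in Lemma 6.

**Lemma 9.** For every output position $(i_0,k_0)$ of the subproblem,
$$Z_{h_{i_0}h_{k_0}}[\gamma(i_0,k_0)]=\sum_{j:\,g_j=g'}t_{i_0jk_0}A_{i_0j}B_{jk_0}.$$

*Proof.* The left side equals
$$\sum_{h\in\mathbb Z_M}\ \sum_{\substack{\text{triangles }(i,j,k)\\ \gamma(i,k)=\gamma(i_0,k_0)}}t_{ijk}\;X_{h_{i_0}h}[\alpha(i,j)]\;Y_{h\,h_{k_0}}[\beta(j,k)].$$
A term vanishes unless both of its coordinates store entries, say $A_{i_1j_1}$ and $B_{j_2k_2}$. In that case, comparing cells and addresses gives
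$$\begin{aligned}
h_{i_0}&=h_{i_1},& i_0^-&=i^-,& i_1^+&=i^+,\\
h_{j_1}&=h_{j_2}=h,& j_1^-&=j^-,& j_2^+&=j^+,\\
h_{k_2}&=h_{k_0},& k_2^-&=k^-,& k_0^+&=k^+.
\end{aligned}$$
Apply Lemma 8 to each line. The indices $i_0,i_1,i$ have the same label, as do $j_1,j_2,j$ and $k_2,k_0,k$. Equal addresses also have equal slots, so
$$(i_1,j_1)=(i,j),\qquad(j_2,k_2)=(j,k),\qquad(i_0,k_0)=(i,k),\qquad h=h_j .$$
The term is therefore $t_{i_0jk_0}A_{i_0j}B_{jk_0}$.

Conversely, each triangle $(i_0,j,k_0)$ contributes this term exactly once, at $h=h_j$. ∎

### 5.4 The algorithm and its cost

The algorithm has three steps.

1. The owner of each input entry sends it to its location in each of the $c$ groups that use it.
2. All groups run Lemma 6 in parallel.
3. The owner of each output receives its $c$ partial sums and adds them.

Lemma 9 proves correctness.

Steps 1 and 3 take $O(cm/P+D)$ rounds, and step 2 takes $O(D\log n)$ rounds. Since $c^3M^2\le P$, we have $cm/P\le m/(c^2M^2)$. By Lemma 7 and the bound $\Lambda\ge cM^2n^{-o(1)}$, the total is at most
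$$n^{o(1)}\Big(\frac m{c^2M^2}+M^2\Big).\tag{3}$$

Now set
$$T=(m^3/P^2)^{1/(6-w)},\qquad M_0=\min\{P^{1/w},T^{1/2}\},\qquad c_0=(P/M_0^w)^{1/3}.$$
All three are at least 1. Let $M$ be the largest power of $b$ not exceeding $M_0$, and let $c=\lfloor c_0\rfloor$. Then $c^3M^w\le P$ and $M^2\le T$. Moreover,
$$\frac m{c^2M^2}=O\big(mP^{-2/3}M_0^{2w/3-2}\big).$$
The expression inside the $O(\cdot)$ equals $m/P^{2/w}$ if $M_0=P^{1/w}$, and equals $T$ if $M_0=T^{1/2}$. Substituting into (3) proves Theorem 3. ∎

## 6. Scope

Theorems 2 and 3 give an unconditional separation. At $n=d^{3/2}$, semiring algorithms need $d^{3/2-o(1)}$ rounds, while $O(d^{1.241})$ rounds suffice over a field. Working modulo a prime between $n$ and $2n$, Theorem 3 also counts the triangles through every edge of an unknown subgraph of a known graph of maximum degree $d$, using $O(\log n)$-bit messages.

There are three limitations.

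- As in [2, 3], the patterns must be known in advance.
- Theorem 3 saves communication but not arithmetic. Each computer evaluates a map with up to $nd^2$ terms.
- Theorem 2 applies only to semiring algorithms. Whether fields allow $O(d^{3/2-\varepsilon})$ rounds for every $n$ remains open. Theorem 3 achieves this for $n\le d^{2.44}$.
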